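\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\down}{{\downarrow}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title{On representing lattices by subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Knauer and Puig i Surroca that each finite lattice, viewed as a commutative idempotent monoid, arises as the endomorphism monoid of a simple graph of maximum degree at most $3$. The lattice is marked inside a Cayley graph of a Boolean lattice, and one gadget replacement produces the graph. We also shorten their proof that lattices force arbitrary minors. Finally, we note that $O(n^3)$ vertices suffice for a lattice with $n$ elements, and that no degree bound suffices for commutative inverse monoids.
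\end{abstract}

\section{Introduction}

~\hfill Throughout, graphs and monoids are finite.

\medskip

In 1939 Frucht~\cite{F39} realizes an arbitrary group as the automorphism group $\Aut(G)$ of a graph $G$, and ten years later he does so with $G$ cubic~\cite{F49}. The first result carries over to monoids and the endomorphism monoid $\End(G)$, as Hedrl\'in and Pultr prove in~\cite{HP64,HP65}. The second does not. Although Hell and Ne\v{s}et\v{r}il~\cite{HN73} obtain all groups as endomorphism monoids of cubic graphs, Babai and Pultr~\cite{BP80} find monoids that force any given topological minor, and hence large degrees. They ask whether bounded degree is enough for idempotent monoids, and in particular for the commutative ones, which are the lattices~\cite[Problem 1.4]{BP80}.

Knauer and Puig i Surroca~\cite{KP} settle the commutative case with the optimal degree bound $3$. Theirs is the only earlier proof we know of. Its core is an arc-colored digraph built on the chains of an extension of the lattice. This digraph has seven families of colors and a recursively defined system of closed walks, and its analysis takes more than twenty auxiliary statements~\cite[Section 5.1]{KP}. Two further constructions, one for the vertices and one for the arcs, turn it into a subcubic graph~\cite[Sections 3 and 4]{KP}.

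Here we reprove their theorem (Theorem~\ref{teo:main}) from one observation. A lattice is a submonoid of a Boolean lattice $(2^X,\cap)$. The latter is generated by the sets $X\setminus\{x\}$, and multiplication by such a set is only two-to-one. So we take this Cayley graph and mark the elements of the lattice with loops (Lemma~\ref{lem:cube}). This replaces all of~\cite[Section 5.1]{KP}. A single gadget construction then removes colors, orientations and large degrees at once (Lemma~\ref{lem:gadget}).

The tools are classical. Representing a monoid by its Cayley graph is standard, see~\cite[Theorem 7.3.7]{KK19}, and so is marking vertices in order to discard symmetries. Our gadget step is a variant of the \v{s}\'ip product, see~\cite{M72} and~\cite[Section 4.4]{HN04}. It uses the rigid graphs of~\cite{HP65,ANS81}, and it takes from~\cite{KP} the idea of encoding a color by a pair of attachment points on such a graph. We include proofs of all the facts we use.

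The proof of Theorem~\ref{teo:main} ends with Section~\ref{sec:cube}, and the rest of the paper is not needed for it. There we give a short proof of the second result of~\cite{KP} on lattices, that they cannot all be represented in a class excluding a minor (Theorem~\ref{teo:minor}). We close with a polynomial bound on the size of the graph (Proposition~\ref{prop:size}) and a negative answer to the questions of~\cite[Section 7]{KP} on commutative regular monoids and inverse monoids (Proposition~\ref{prop:inverse}).

\section{Preliminaries}

A \emph{graph} is simple and undirected. It is \emph{subcubic} if all its degrees are at most $3$, and its \emph{girth} is the least length of a cycle. A \emph{homomorphism} of graphs is a map of the vertices that takes edges to edges. The homomorphisms from $G$ to itself form the monoid $\End(G)$, and $G$ is \emph{rigid} if this monoid is trivial.

An \emph{arc-colored digraph} $D=(V,\{A_c\mid c\in K\})$ has one set $A_c\subseteq V^2$ of \emph{$c$-arcs} for each color $c\in K$. Loops are allowed. The monoid $\End(D)$ consists of the maps $V\to V$ that take $c$-arcs to $c$-arcs for every $c$. We call $D$ \emph{slim} if, in each color, every vertex is the tail of at most one arc and the head of at most two.

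We control homomorphisms with a well-known fact.

\begin{lemma}\label{lem:odd}
Let $g$ be odd. Every homomorphism from a $g$-cycle to a graph of girth $g$ is injective.
\end{lemma}
\begin{proof}
Otherwise the image walk splits at a repeated vertex into two shorter closed walks. One of them has odd length, so it contains a cycle of length less than $g$.
\end{proof}

\section{Replacing vertices by rigid gadgets}\label{sec:gadget}

The aim of this section is the following reduction.

\begin{lemma}\label{lem:gadget}
If $D$ is a slim arc-colored digraph, then $\End(D)\cong\End(G)$ for some subcubic graph $G$.
\end{lemma}

Let $D$ have vertex set $V$ and colors $1,\ldots,m$. Put $k=m+3$ and $g=4k-1$, so that $g$ is odd and $g\geq 11$.

\paragraph{The gadget $H$:}
Subdivide the complete graph on $o,b_1,b_2,b_3$ so that each edge $ob_i$ becomes a path of length $i$, called a \emph{spoke}, and each edge $b_ib_j$ becomes a path $R_{ij}$ of length $g-i-j$, called a \emph{rim}. The result $H$ is a Hedrl\'in--Pultr graph~\cite{HP65,ANS81}, see Figure~\ref{fig:gadget}. Each rim $R_{ij}$ forms a $g$-cycle $Z_{ij}$ with two spokes, and these three cycles cover all edges of $H$. Any other cycle contains two rims, so its length is at least $2g-9>g$. Thus $H$ has girth $g$, and its only $g$-cycles are the $Z_{ij}$.

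\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt},font=\small]
\draw[dashed] (0,0) circle (1.6);
\node[dot,label=below:$o$] (o) at (0,0) {};
\node[dot,label=above:$b_1$] (b1) at (90:1.6) {};
\node[dot,label=left:$b_2$] (b2) at (210:1.6) {};
\node[dot,label=right:$b_3$] (b3) at (330:1.6) {};
\draw (o)--(b1) (o)--(b2) (o)--(b3);
\node[dot] at (210:.8) {};
\node[dot] at (330:.53) {};
\node[dot] at (330:1.07) {};
\node[dot,label=above left:$p_c$] at (135:1.6) {};
\node[dot,label=above right:$q_c$] at (45:1.6) {};
\node at (150:.9) {$Z_{12}$};
\node at (30:.9) {$Z_{13}$};
\node at (270:1) {$Z_{23}$};
\begin{scope}[xshift=6.6cm]
\draw (-2.2,1) circle (.75);
\draw (-2.2,-1) circle (.75);
\draw (2.4,0) circle (.75);
\node at (-2.5,1) {$H_u$};
\node at (-2.5,-1) {$H_{u'}$};
\node at (2.7,0) {$H_v$};
\node[dot,label=left:$p_c$] (s) at (-1.45,1) {};
\node[dot,label=left:$p_c$] (t) at (-1.45,-1) {};
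\node[dot,label=right:$q_c$] (r) at (1.65,0) {};
\node[dot,label=above right:{$z_{c,v}$}] (z) at (0,0) {};
\draw[dashed] (s)--(z) (t)--(z) (z)--(r);
\end{scope}
\end{tikzpicture}
\caption{Left: the gadget $H$. Right: the connector for two $c$-arcs $(u,v)$ and $(u',v)$. If one of them is a loop, two of the three copies coincide. Dashed lines are paths.}\label{fig:gadget}
\end{figure}

\begin{lemma}[\cite{HP65,ANS81}]\label{lem:rigid}
The graph $H$ is rigid.
\end{lemma}
\begin{proof}
Let $\varphi\in\End(H)$. Any two edges at $o$ lie on a common $g$-cycle. By Lemma~\ref{lem:odd}, the three edges at $o$ are mapped to three distinct edges at $\varphi(o)$ with the same property. So $\varphi(o)$ has degree $3$, and it is not some $b_i$, since no $g$-cycle contains edges of two rims. Hence $\varphi$ fixes $o$ and permutes the edges at $o$. It therefore permutes the cycles $Z_{ij}$, which makes it an automorphism. As the spokes have different lengths, $\varphi$ fixes each edge at $o$, and then it fixes each $Z_{ij}$ pointwise.
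\end{proof}

For each color $c$, let $p_c$ and $q_c$ be the vertices reached from $b_1$ after $k+c$ steps along $R_{12}$ and $R_{13}$, respectively. The other end of the rim is at least $(g-4)-(k+m)=2k-2>k$ steps further on. So these are $2m$ distinct vertices of degree $2$. A path from $p_c$ to $q_c$ uses more than $k$ edges of each of the two rims, which gives
\begin{equation}\label{eq:far}
d_H(p_c,q_c)>2k.
\end{equation}

\paragraph{The graph $G$:}
Take disjoint copies $H_v$ of $H$ for $v\in V$, and write $(v,h)$ for the copy of the vertex $h$ in $H_v$. Whenever $v$ is the head of a $c$-arc, add a new vertex $z_{c,v}$ and join it by new paths of length $k$, called \emph{legs},
\[
\text{to } (v,q_c), \qquad\text{and to } (u,p_c) \text{ for each } u \text{ with } (u,v)\in A_c.
\]
The legs at $z_{c,v}$ form a \emph{connector}, and their other ends are its \emph{feet}. For $(u,v)\in A_c$, let $P_c(u,v)$ be the path from $(u,p_c)$ to $(v,q_c)$ made of two legs. These paths and the copies of $H$ cover $G$.

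\begin{remark}\label{rem:degree}
Since $D$ is slim, a connector has at most three legs, and each $(v,p_c)$ or $(v,q_c)$ is the foot of at most one leg. Hence $G$ is subcubic.
\end{remark}

\begin{lemma}\label{lem:short}
The graph $G$ has the following properties.
\begin{enumerate}[(i)]
\item Every cycle not contained in a copy of $H$ is longer than $g$.
\item If $W$ is a walk of length $2k$ from $(u,p_c)$ to $(v,q_c)$, then $(u,v)\in A_c$ and $W=P_c(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a cycle, or a path with both ends in copies of $H$. If it uses an edge of a connector, then it uses exactly two whole legs of that connector, that is, $2k$ edges.

(i) A cycle that uses two connectors has length at least $4k>g$. If it uses just one, then the rest of the cycle joins two feet of this connector within one copy of $H$. These feet must be of the form $(v,p_c)$ and $(v,q_c)$, so the cycle is longer than $4k$ by~\eqref{eq:far}.

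(ii) The walk $W$ contains a path with the same ends. By~\eqref{eq:far} this path does not lie in a copy of $H$, so it contains two legs of a connector. These account for all of $W$. A connector has both $(u,p_c)$ and $(v,q_c)$ as feet only if $(u,v)\in A_c$, and then the two legs form $P_c(u,v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Given $\varphi\in\End(D)$, set $\varphi'(v,h)=(\varphi(v),h)$ and $\varphi'(z_{c,v})=z_{c,\varphi(v)}$. Since $\varphi$ preserves $c$-arcs, $z_{c,\varphi(v)}$ exists, and the ends of each leg go to the ends of a leg. Extending along the legs gives $\varphi'\in\End(G)$. The map $\varphi\mapsto\varphi'$ is an injective monoid homomorphism. By Remark~\ref{rem:degree}, it only remains to show that it is onto.

Let $\psi\in\End(G)$. By Lemma~\ref{lem:short}(i), $G$ has girth $g$, and the edges on $g$-cycles are exactly the edges of the copies of $H$. By Lemma~\ref{lem:odd}, $\psi$ maps such edges to such edges. The copies are connected and disjoint, so $\psi$ maps each $H_v$ into a single copy, say $H_{\varphi(v)}$. Lemma~\ref{lem:rigid} gives $\psi(v,h)=(\varphi(v),h)$ for all $h$.

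If $(u,v)\in A_c$, then $\psi$ takes $P_c(u,v)$ to a walk of length $2k$ from $(\varphi(u),p_c)$ to $(\varphi(v),q_c)$. By Lemma~\ref{lem:short}(ii), $(\varphi(u),\varphi(v))\in A_c$, and the walk is $P_c(\varphi(u),\varphi(v))$. Thus $\varphi\in\End(D)$ and $\psi=\varphi'$.
\end{proof}

\section{Lattices}

Let $L$ be a commutative idempotent monoid. Setting $a\leq b$ when $ab=a$ defines a partial order in which $ab$ is the greatest lower bound $a\wedge b$ and the neutral element is the maximum. As $L$ is finite, this order is a lattice. Conversely, every lattice is such a monoid under $\wedge$. The sets $\down a=\{x\in L\mid x\leq a\}$ are pairwise distinct and satisfy $\down(a\wedge b)=\down a\cap\down b$. We may therefore regard $L$ as a family of subsets of a finite set $X$ that contains $X$ and is closed under intersection, with $\cap$ as the product.

\subsection{Marking a lattice in the hypercube}\label{sec:cube}

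By Section~\ref{sec:gadget}, the following lemma is all that is left to prove.

\begin{lemma}\label{lem:cube}
Every lattice $L$ is isomorphic to $\End(D)$ for some slim arc-colored digraph $D$.
\end{lemma}
\begin{proof}
Let $L\subseteq 2^X$ as above. The vertices of $D$ are all subsets of $X$. The colors are the elements $x\in X$ and one more color $*$, with arcs
\[
A_x=\{(S,S\setminus\{x\})\mid S\subseteq X\},\qquad A_*=\{(S,S)\mid S\in L\}.
\]
A vertex $S$ is the tail of at most one arc of each color, and an $x$-arc with head $S$ has tail $S$ or $S\cup\{x\}$. So $D$ is slim.

For $T\in L$, the map $\varphi_T(S)=T\cap S$ commutes with deleting an element and maps $L$ into $L$, so $\varphi_T\in\End(D)$. Conversely, let $\varphi\in\End(D)$ and $T=\varphi(X)$. The $*$-loop at $X$ forces $T\in L$. The $x$-arcs force $\varphi(S\setminus\{x\})=\varphi(S)\setminus\{x\}$ for all $S$ and $x$. Deleting the elements of $X\setminus S$ from $X$ one at a time, we get
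\[
\varphi(S)=T\setminus(X\setminus S)=\varphi_T(S).
\]
Finally, $\varphi_T(X)=T$, $\varphi_X=\mathrm{id}$ and $\varphi_T\circ\varphi_{T'}=\varphi_{T\cap T'}$. So $T\mapsto\varphi_T$ is an isomorphism.
\end{proof}

Lemmas~\ref{lem:cube} and~\ref{lem:gadget} together give the theorem of Knauer and Puig i Surroca.

\begin{teo}\label{teo:main}
Every finite lattice, equivalently every finite commutative idempotent monoid, is isomorphic to the endomorphism monoid of a simple undirected graph of maximum degree at most $3$.
\end{teo}

\begin{remark}
The bound $3$ is optimal for every lattice with more than one element. Indeed, a graph with at least two vertices and maximum degree at most $2$ has a non-trivial automorphism: reflect a component that has an edge, or swap two isolated vertices. In an idempotent monoid only the neutral element is invertible.
\end{remark}

\subsection{Prescribing a minor}

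In~\cite[Section 5.2]{KP}, hypercube minors are forced by distributive lattices, using conditions on the poset of join-irreducible elements. We show that any graph $F$ is forced directly by its lattice of subgraphs.

Let $\End(G)\cong L$ for a lattice $L$, and let $\varphi_a$ be the endomorphism corresponding to $a\in L$. Since $\varphi_a$ is idempotent, its image $R(a)$ is also its set of fixed points. From $\varphi_a\varphi_b=\varphi_b\varphi_a=\varphi_{a\wedge b}$ we get, as in~\cite[Lemma 5.1]{KP},
\begin{equation}\label{eq:retracts}
R(a)\cap R(b)=R(a\wedge b),\qquad R(a)\subseteq R(b)\iff \varphi_b\varphi_a=\varphi_a\iff a\leq b.
\end{equation}
The next proof uses the partial folding argument of~\cite[Section 5.2]{KP}. We call a vertex set \emph{connected} if it is non-empty and induces a connected subgraph.

\begin{lemma}\label{lem:connected}
If $a<b$ and the interval $[a,b]$ of $L$ is a chain, then $R(b)\setminus R(a)$ is connected.
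\end{lemma}
\begin{proof}
The set is non-empty by~\eqref{eq:retracts}. Suppose that it splits into non-empty parts $A,B$ with no edge between them. Define $\psi$ on $R(b)$ as $\varphi_a$ on $R(a)\cup A$ and as the identity on $R(a)\cup B$. The two rules agree on $R(a)$, and each edge within $R(b)$ lies within one of the two sets. Hence $\psi\varphi_b$ is an endomorphism with image $R(a)\cup B$. Likewise there is one with image $R(a)\cup A$. By~\eqref{eq:retracts} they correspond to incomparable elements of $[a,b]$, a contradiction.
\end{proof}

\begin{teo}\label{teo:minor}
Let $F$ be a graph, and let $L$ be the distributive lattice of all its subgraphs, including the empty one. Then $F$ is a minor of every graph $G$ with $\End(G)\cong L$.
\end{teo}
\begin{proof}
Identify each vertex and each edge of $F$ with the smallest subgraph containing it. Put $U(a)=R(a)\setminus R(\varnothing)$, so that $U(a)\cap U(b)=U(a\cap b)$. The sets $U(x)$ for $x\in V(F)$ are pairwise disjoint, and they are connected by Lemma~\ref{lem:connected}.

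Let $e=xy$ be an edge of $F$. The intervals $[x,e]$ and $[y,e]$ are three-element chains, whose middle element is the edgeless graph $x\cup y$. So $R(e)\setminus R(x)$ and $R(e)\setminus R(y)$ are connected. Both contain the non-empty set $R(e)\setminus R(x\cup y)$, so their union $U(e)$ is connected. Choose a shortest path $Q_e$ within $U(e)$ from $U(x)$ to $U(y)$. If $a$ is a vertex of $F$ or an edge other than $e$, then $a\cap e\in\{\varnothing,x,y\}$, so the inner vertices of $Q_e$ avoid $U(a)$. Contracting each $U(x)$ to a vertex and each $Q_e$ to an edge now gives $F$ as a minor.
\end{proof}

\section{Comments}

The digraph of Lemma~\ref{lem:cube} has exponential size. So does the one in~\cite{KP}, for instance when $L$ is a chain. Small representing graphs, without a degree constraint, are studied by Koubek, R\"odl and Shemmer~\cite{KRS09}. A variant of Lemma~\ref{lem:cube} shows that subcubic graphs of polynomial size are enough for lattices.

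\begin{prop}\label{prop:size}
If $|L|=n$, then the graph in Theorem~\ref{teo:main} can be chosen with $O(n^3)$ vertices.
\end{prop}
\begin{proof}
Assume $n\geq 2$, put $r=n-1$, and let $\hat 0$ be the minimum of $L$. Identify $a\in L$ with the characteristic vector of $\down a\setminus\{\hat 0\}$. Then $L\subseteq\{0,1\}^r$ contains both constant words, and its product is coordinatewise multiplication. The vertices of $D$ are the restrictions $w|_I$ of words $w\in L$ to non-empty intervals $I\subseteq\{1,\ldots,r\}$, regarded as functions with domain $I$. If $|I|\geq 2$, then $w|_I$ has a $1$-arc to $w|_{I\setminus\{\min I\}}$ and a $2$-arc to $w|_{I\setminus\{\max I\}}$. Each vertex that consists of a single entry $0$ has a $3$-loop. This digraph is slim and has at most $n^3$ vertices. Coordinatewise multiplication embeds $L$ in $\End(D)$.

Let $\varphi\in\End(D)$. The full words are exactly the vertices at which a directed walk of $r-1$ arcs of color $1$ starts, so $\varphi(L)\subseteq L$. The colors $1$ and $2$ then give $\varphi(w|_I)=\varphi(w)|_I$. In particular $\varphi(w)_i$ depends only on $w_i$. It is $0$ if $w_i=0$, by the loops, and it is $t_i$ if $w_i=1$, where $t=\varphi(1\cdots1)\in L$. So $\varphi$ is multiplication by $t$, and $\End(D)\cong L$. With three colors, Section~\ref{sec:gadget} uses a bounded number of vertices for each vertex of $D$.
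\end{proof}

It is asked in~\cite[Section 7]{KP} whether bounded degree also suffices for commutative regular monoids, or for inverse monoids. Recall that a monoid is \emph{regular} if every $x$ has a $y$ with $xyx=x$, and \emph{inverse} if moreover its idempotents commute. One example answers both questions. The idea of letting $\mathbb Z_p^2$ act with three different stabilizers is due to Babai and Pultr~\cite{BP80}.

\begin{prop}\label{prop:inverse}
For every prime $p$ there is a commutative inverse monoid $M$ such that every graph $G$ with $\End(G)\cong M$ has a vertex of degree at least $p$.
\end{prop}
\begin{proof}
Let $M$ consist of all cosets of all subgroups of $\mathbb Z_p^2$, under setwise addition. It is commutative and $C+(-C)+C=C$ for every coset $C$, so it is inverse. Write $\varphi_C$ for the endomorphism corresponding to $C$. The invertible elements are the singletons, so we may identify $\Aut(G)$ with $\mathbb Z_p^2$.

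Let $N$ be a subgroup of order $p$ and $a\notin N$. Then $N$ fixes the image of $\varphi_N$ pointwise, while $a$ does not, because $\varphi_{\{a\}}\varphi_N=\varphi_{a+N}\neq\varphi_N$. Hence the set $V_N$ of vertices with stabilizer exactly $N$ is non-empty. It is invariant under $\Aut(G)$, since this group is abelian.

Suppose that all degrees are less than $p$. Then a $p$-group fixing a vertex fixes its neighbors, so $V_N$ is a union of components. Acting by $a$ on $V_N$ and by the identity elsewhere gives a non-trivial automorphism. It fixes $V_{N'}$ and $V_{N''}$ pointwise for two further subgroups $N',N''$ of order $p$. So it lies in $N'\cap N''=\{0\}$, a contradiction.
\end{proof}

The argument of Lemma~\ref{lem:cube} applies to any submonoid $M$ of a monoid $M'$ generated by elements $c$ for which $x\mapsto xc$ is at most two-to-one. The Cayley graph of $M'$ with $c$-arcs $(x,xc)$ is slim, its endomorphisms are the left multiplications, and loops on $M$ retain exactly the multiplications by elements of $M$. We do not know whether every idempotent monoid has such an embedding. A positive answer would settle the non-commutative part of~\cite[Problem 1.4]{BP80}.

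\end{document}
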